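\documentclass[a4paper,11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\alt}{alt}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\title{Asymptotically Tight Bounds on the Number of Pseudohyperplane Arrangements in High Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
There are $2^{\Theta(n^d)}$ simple arrangements of $n$ pseudohyperplanes in dimension $d$, and the constant in the exponent is not known for any $d\geq 2$. We determine its asymptotic value as the dimension grows: it is $(1+O(\frac{\log d}{d}))/(d+1)!$. The previous upper and lower bounds differed by a factor growing with $d$. More generally, we show that there are $2^{(1+o(1))\binom nr/n}$ uniform oriented matroids and $3^{(1+o(1))\binom nr/n}$ oriented matroids of rank $r$ on $n$ elements whenever $r\to\infty$ and $r=o(n)$. The first estimate also holds for higher Bruhat orders. For oriented matroids of unrestricted rank, we determine the exponent within a factor $2+o(1)$. Finally, although the simplex conjecture of Las Vergnas was recently disproved, we show that almost every uniform oriented matroid of large enough rank and corank has $\Theta(\binom nr/n)$ simplicial cells.
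\end{abstract}

\section{Introduction}

An arrangement of pseudohyperplanes in $d$-dimensional projective space is a finite family of topologically deformed hyperplanes which intersect in the way true hyperplanes do. It is \emph{simple} if no $d+1$ of its members share a point. For $d=2$ these are the arrangements of pseudolines. By the representation theorem of Folkman and Lawrence, arrangements correspond to oriented matroids of rank $r=d+1$, and we will count them in that form. The book~\cite{OM} gives the precise topological definitions and all the background we need.

\paragraph*{Chirotopes.}
A \emph{chirotope} of rank $r$ on $[n]=\{1,\dots,n\}$ is an alternating map $\chi:[n]^r\to\{-,0,+\}$ with the following two properties.
\begin{itemize}
\item The $r$-sets on which $\chi$ is nonzero are the bases of a matroid.
\item For every $(r-2)$-tuple $A$ there are vectors $u_1,\dots,u_n\in\R^2$ such that
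\begin{equation}\label{eq:axiom}
\chi(A,x,y)=\sgn\det(u_x,u_y)\qquad\text{for all }x,y.
\end{equation}
\end{itemize}
This agrees with the usual definition, by \cite[Thm.~3.6.2]{OM} and the realizability of oriented matroids of rank two. An \emph{oriented matroid} is a pair $\{\chi,-\chi\}$. Simple arrangements correspond to \emph{uniform} chirotopes, which vanish on no $r$-set.

Let $N_2(n,r)$ be the number of uniform chirotopes and $N_3(n,r)$ the number of all chirotopes of rank $r$ on $[n]$. The index $q\in\{2,3\}$ is the number of signs allowed. Duality gives $N_q(n,r)=N_q(n,n-r)$, so it is enough to consider $r\leq n/2$. Forgetting labels and orientations changes these numbers by a factor $2^{O(n\lg n)}$, which does not affect our asymptotic statements. We write $\lg$ for $\log_2$, and $A+x$ and $A-x$ for adding an element to a set and removing one from it.

\paragraph*{Number of arrangements.}
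For fixed $d\geq2$ one has $\lg N_2(n,d+1)=\Theta(n^d)$ \cite[Sect.~7.4]{OM}. Let $c_d^-$ and $c_d^+$ be the lower and upper limits of $n^{-d}\lg N_2(n,d+1)$ as $n\to\infty$. In the plane, Knuth~\cite{Knuth} proved $1/6\leq c_2^-\leq c_2^+\leq\frac12\lg3$. After several improvements, including those of Felsner and Valtr~\cite{FV}, Cort\'es K\"uhnast et al.~\cite{CDFS} reached $c_2^->0.2721$ and Dallant~\cite{Dallant} reached $c_2^+<0.6496$.

Much less is known in higher dimension, as noted in \cite{ACGG,BEH}. A uniform chirotope is determined by the deletion and the contraction of an element, which gives $c_d^+\leq c_{d-1}^+/d$ and hence $c_d^+<1.2992/d!$. The dependence on $d$ has mostly been studied for the subclass of \emph{signotopes} of rank $d+1$, which are the elements of the higher Bruhat order $B(n,d)$~\cite{Ziegler}. Balko~\cite{Balko} placed their constant between $(d+1)^{-4(d+1)}$ and $2^{d-1}/d!$. Chau~\cite{Chau} raised the lower bound to $\Omega(1/(\sqrt d\,(d+1)!))$ and reduced the upper bound to $O(1/d!)$, leaving a gap of order $d^{3/2}$.

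We close this gap. For $q\in\{2,3\}$ and all $3\leq r\leq n/2$ we prove
\begin{equation}\label{eq:main}
\frac1n\binom nr\;\leq\;\log_q N_q(n,r)\;\leq\;\Big(1+O\Big(\frac{\lg r}{r}\Big)\Big)\frac{1}{n-r+1}\binom nr
\end{equation}
(Theorems~\ref{thm:upper} and~\ref{thm:lower}). Here and in the rest of the paper, the constants hidden in $O(\cdot)$ are absolute. In particular,
\[
\frac1{(d+1)!}\leq c_d^-\leq c_d^+\leq\frac{1+O(\lg d/d)}{(d+1)!},
\]
and the same holds for signotopes. We also prove the explicit bound $c_d^+\leq\frac{\lg3}{(d-1)\,d!}$, which improves on $1.2992/d!$ for every $d\geq3$. For $d=2$ it is Knuth's bound, and we obtain nothing new in the plane.

Since \eqref{eq:main} is uniform in $r$, it also shows that $\lg\lg$ of the number of all oriented matroids on $[n]$ is $n-\frac32\lg n+O(1)$ (Corollary~\ref{cor:all}). For unoriented matroids, this is a theorem of Bansal, Pendavingh and van der Pol~\cite{BPP}.

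\paragraph*{Cuts and upper bound.}
The planar upper bounds of \cite{Knuth,FV,Dallant} count \emph{cutpaths}, the ways of inserting one more pseudoline. We do the same in every dimension. A \emph{cut} of a chirotope $\chi$ of rank $r$ on $[m]$ is a map $\sigma=\chi'(\cdot,e)$ on $[m]^{r-1}$, where $\chi'$ is a chirotope of rank $r$ on $[m]+e$ which extends $\chi$. The cut is \emph{generic} if $\chi'$ is uniform. Let $\gamma_3(m,r)$ and $\gamma_2(m,r)$ be the largest possible numbers of cuts and of generic cuts.

A cut tells on which side of the new pseudohyperplane each vertex lies. In Section~\ref{sec:upper} we reveal this information one old pseudohyperplane at a time, in random order. This is a backwards analysis in the style of Clarkson and Shor~\cite{CS}, combined with entropy as in Radhakrishnan's proof of Bregman's theorem~\cite{Rad}. It gives twice the correct exponent. We then remove the factor two by a branching argument, in the spirit of Kleitman's solution of Dedekind's problem~\cite{Kleitman} and of the container method~\cite{KW}. Containers have been used to count matroids~\cite{BPP} and antichains in grids~\cite{FRT}. Section~\ref{sec:lower} gives the matching construction.

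\paragraph*{Simplicial cells.}
Las Vergnas conjectured that every arrangement has a simplicial cell. Gu and Knauer~\cite{GK} recently found a counterexample. In Section~\ref{sec:typical} we show that, once $r$ and $n-r$ exceed an absolute constant, almost every simple arrangement has $\Theta(\binom nr/n)$ simplicial cells. If $r\to\infty$ and $r=o(n)$, the typical number is $(1+o(1))\binom nr/n$.

\section{Upper bound on the number of pseudohyperplane arrangements}\label{sec:upper}

Throughout the paper we set
\[
k=r-2\geq1,\qquad W=\frac1r\binom n{r-1}=\frac1{n-r+1}\binom nr .
\]
Fix a chirotope $\chi$ of rank $r$ on $[m]$. A \emph{vertex} is a flat of rank $k+1$ of its matroid, and a \emph{line} is a flat of rank $k$. A vertex $v$ \emph{lies on} a line $\ell$ if $\ell\subset v$. Two distinct vertices lie on at most one common line.

Choose an ordered basis for every vertex $v$, and let $\sigma(v)$ be the value of a cut $\sigma$ on that basis. On any other ordered basis of $v$ the cut takes the value $\pm\sigma(v)$, with a sign depending only on $\chi$, because both bases define the same cocircuit up to sign. On dependent tuples the cut vanishes. We can thus regard cuts as functions on vertices. In particular, deleting loops and all but one element of each parallel class does not reduce the number of cuts. As our bounds increase with $m$, we assume that there are no loops and no parallel elements.

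We need a single fact about cuts. It is the easy direction of Las Vergnas' description of single-element extensions, and says that the new element can be inserted in the circular order of the vectors $\pm u_x$.

\begin{lemma}[{see \cite[Thm.~7.1.8]{OM}}]\label{lem:LV}
Let $A$ be an ordered basis of a line, and let the vectors $u_x$ satisfy \eqref{eq:axiom}. For every cut $\sigma$ there is $u_e\in\R^2$ such that $\sigma(A,x)=\sgn\det(u_x,u_e)$ for all $x\in[m]$.
\end{lemma}

For each vertex $v$ on this line $\ell$, pick $x\in v\setminus\ell$ and put $u_v=\pm u_x$, with the sign chosen so that $\sigma(v)=\sgn\det(u_v,u_e)$ for all cuts. The vectors $u_v$ are pairwise linearly independent. They depend on $\ell$ but not on $\sigma$. We say that some prescribed values \emph{force} a vertex if all cuts taking these values agree on that vertex.

\begin{lemma}\label{lem:line}
The following hold for the vertices on any one line.
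\begin{enumerate}
\item[(a)] On $t\geq1$ vertices, cuts take at most $4t+1$ different sign patterns. Generic cuts take at most $2t$, and at most $t+1$ if their value on one further vertex is prescribed.
\item[(b)] For every cut $\sigma$ and every set $Y$ of vertices, the values of $\sigma$ on at most two suitable vertices of $Y$ force all of $Y$.
\item[(c)] Let $z,v,v'$ be distinct, and prescribe the value on $z$. Then $v'$ is forced by $\sigma(v)=0$, and also by at least one of $\sigma(v)=+$ and $\sigma(v)=-$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The $t$ subspaces $\R u_v$ divide the plane into $2t$ sectors, $2t$ rays and the origin. With one further vertex there are $2t+2$ sectors, and half of them give it the prescribed value.

(b) If $\sigma$ has no zero on $Y$, the vectors $\sigma(v)u_v$ lie in an open half-plane. We take the two extreme ones, whose cone contains the others. If $\sigma$ has both a zero and a nonzero value on $Y$, one vertex of each kind determines $u_e$ up to a positive factor. If $\sigma$ vanishes on $Y$ and $|Y|\geq2$, any two vertices give $u_e=0$.

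(c) Write $u_{v'}=\alpha u_v+\beta u_z$ with $\alpha,\beta\neq0$. Then $\sigma(v')$ is determined unless $\alpha\sigma(v)$ and $\beta\sigma(z)$ are nonzero and of opposite signs.
\end{proof}

\paragraph*{Revealing a cut in stages.}
We use one stage for each $f$ with $k+1\leq f\leq m$. A \emph{stage set} is an independent set $A+f$ with $A\subseteq[f-1]$ and $|A|=k$. Let $V_f$ be the set of vertices spanned by stage sets. The \emph{weight} of $v\in V_f$ is the number of stage sets spanning it. A \emph{stage line} is a line spanned by a set $L+f$ with $L\subseteq[f-1]$ and $|L|=k-1$. Every vertex belongs to at least one $V_f$.

\begin{lemma}\label{lem:stage}
There are at most $\binom{f-1}{k-1}$ stage lines, and every vertex of $V_f$ lies on at least $k$ of them. If some vertex of $V_f$ lies on a stage line $\ell$, then the vertices of $V_f$ on $\ell$ have total weight at least $f-k$.
\end{lemma}
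\begin{proof}
The first claim is immediate. The vertex spanned by $A+f$ lies on the $k$ distinct lines spanned by $A-a+f$, for $a\in A$.

For the last claim let $L+f$ span $\ell$. By assumption there is some $a\in[f-1]\setminus\ell$. To each of the $f-k$ elements $x\in[f-1]\setminus L$ we assign a stage set spanning a vertex on $\ell$. If $x\notin\ell$, take $L+x+f$. If $x\in\ell$, then $x$ is neither a loop nor parallel to $f$, so $L-y+x+f$ is a basis of $\ell$ for some $y\in L$, and we take $L-y+x+a+f$. These sets are all distinct.
\end{proof}

Let $G$ be the set of all cuts of $\chi$ if $q=3$. If $q=2$, assume that $\chi$ is uniform and let $G$ be the set of its generic cuts. A \emph{pattern} at stage $f$ is the restriction of a member of $G$ to $V_f$. Given a nonempty family $F$ of patterns, a vertex of $V_f$ is \emph{settled} if all members of $F$ agree on it, and \emph{open} otherwise. We write $U(F)$ for the set of open vertices and $w(F)$ for its weight.

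For $\sigma\in G$, let $F_f(\sigma)$ consist of the patterns of those members of $G$ which agree with $\sigma$ on all earlier stages. Taking $\sigma$ uniformly at random in $G$, the chain rule for entropy gives
\begin{equation}\label{eq:chain}
\lg|G|\leq\sum_{f=k+1}^m\E\lg|F_f(\sigma)|.
\end{equation}
This holds for every labelling of the elements, so we may average it over labellings.

\begin{lemma}\label{lem:random}
For every fixed $\sigma\in G$, if the elements are labelled uniformly at random, then $\E\, w(F_f(\sigma))\leq\frac2k\binom{f-1}{k-1}$.
\end{lemma}
\begin{proof}
Fix a set $A\subseteq[f-1]$ of $k$ labels. We bound the probability that $A+f$ is a stage set spanning an open vertex. Condition on the elements receiving the labels in $A$, which we may assume to span a line $\ell$. Condition also on the set $X$ of the $f-k$ elements receiving the other labels in $[f]$.

Each $x\in X\setminus\ell$ spans a vertex together with $\ell$. By Lemma~\ref{lem:line}(b), there are at most two such elements whose vertices force all the others. If neither of them receives the label $f$, their vertices belong to earlier stages, so $A+f$ does not span an open vertex. The probability is therefore at most $2/(f-k)$. Summing over $A$ gives $\binom{f-1}{k}\frac2{f-k}=\frac2k\binom{f-1}{k-1}$.
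\end{proof}

This already gives a bound of the right order. We will repeatedly use $\sum_{f\leq m}\binom{f-1}{k-1}=\binom mk$.

\begin{lemma}\label{lem:rough}
We have $\log_q\gamma_q(m,r)\leq\frac2k\binom mk$. For fixed $r$ and $m\to\infty$, we also have $\lg\gamma_2(m,r)\leq\frac{\lg3+o(1)}{k}\binom mk$.
\end{lemma}
\begin{proof}
The first bound follows from \eqref{eq:chain}, Lemma~\ref{lem:random} and $|F|\leq q^{w(F)}$.

In the uniform case all weights are $1$, and there are exactly $\binom{f-1}{k-1}$ stage lines. Each carries $f-k$ vertices of $V_f$, and each vertex of $V_f$ lies on exactly $k$ of them. Let $t_\ell$ be the number of open vertices of $F=F_f(\sigma)$ on the stage line $\ell$. By Lemma~\ref{lem:line}(a), the members of $F$ have at most $t_\ell+1$ restrictions to $\ell$ if $t_\ell<f-k$, and at most $2t_\ell$ if $t_\ell=f-k$. Shearer's inequality~\cite{CGFS} bounds $|F|^k$ by the product of these numbers, so
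\[
k\lg|F|\leq\sum_\ell\Big(\lg(t_\ell+1)+\frac{t_\ell}{f-k}\Big).
\]
Since $\sum_\ell t_\ell=k\,w(F)$, Lemma~\ref{lem:random} shows that the mean of $t_\ell$ over lines, cuts and labellings is at most $2$. By concavity, $\E\lg|F|\leq\frac1k\binom{f-1}{k-1}(\lg3+\frac2{f-k})$. Now sum over $f$.
\end{proof}

\paragraph*{Reaching the right constant.}
In the uniform case, Lemma~\ref{lem:random} leaves on average at most two open vertices per stage line. For large $k$, a small amount of extra information reduces this to about one. The reason is that a vertex which shares many of its lines with other open vertices has a value that settles many of them at once.

Assume $k\geq100$, put $\delta=4\lg k/k$, and fix a stage $f\geq3k/2$. For a family $F$ of patterns, call a stage line \emph{active} if an open vertex lies on it, and let $\Lambda(F)$ be the number of active lines. Two open vertices are \emph{neighbours} if they lie on a common stage line. A stage line is \emph{private} to $v$ if $v$ is the only open vertex on it. By Lemma~\ref{lem:stage}, an open vertex with $D$ neighbours has at least $k-D$ private lines. We call $F$ \emph{sparse} if every active line carries a settled vertex of $V_f$ and every open vertex has fewer than $60$ neighbours.

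\begin{lemma}\label{lem:partition}
Let $b\geq5/4$. Every nonempty family $F$ of patterns can be partitioned into sparse families $F^1,\dots,F^p$ such that
\[
\sum_{i=1}^p b^{|U(F^i)|}\;\leq\;\Phi(F):=b^{\Lambda(F)/(k-60)}\,2^{\delta w(F)}.
\]
\end{lemma}
\begin{proof}
We use induction on $|U(F)|$. If $F$ is sparse, counting private lines gives $(k-60)|U(F)|\leq\Lambda(F)$, and the partition with one part works. Otherwise it suffices to split $F$ into nonempty parts, each with fewer open vertices, whose values of $\Phi$ sum to at most $\Phi(F)$. Note that a settled vertex remains settled in a subfamily, so neither $\Lambda$ nor $w$ can increase.

Suppose first that some active line carries no settled vertex. By Lemma~\ref{lem:stage}, its open vertices have total weight $t\geq f-k\geq k/2$. Split $F$ according to the values on these vertices. By Lemma~\ref{lem:line}(a) there are at most $4t+1$ parts, and in each of them $w$ has dropped by at least $t$. This is enough, since Bernoulli's inequality gives
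\[
2^{\delta t}=(k^2)^{2t/k}\geq1+\frac{2t}k(k^2-1)\geq4t+1 .
\]

Suppose now that every active line carries a settled vertex. Let $v$ be an open vertex with the largest number $D$ of neighbours. As $F$ is not sparse, $D\geq60$. Split $F$ according to the value on $v$, discarding empty parts. By Lemma~\ref{lem:line}(c), the value $0$ settles all neighbours of $v$, and one of the two other values settles at least $D/2$ of them. The third value settles at least $v$ itself. Hence, if $y<1$ is such that settling any $j$ open vertices of $F$ multiplies $\Phi$ by at most $y^j$, it suffices to check that
\[
y+2y^{D/2}\leq1 .
\]
\begin{itemize}
\item If $D\geq k/2$, we use the decrease of $w$ and take $y=2^{-\delta}$. Then $y\leq\exp(-4/k)\leq1-2/k$ and $y^{D/2}\leq y^{k/4}=1/k$.
\item If $D<k/2$, we use the decrease of $\Lambda$. By the choice of $v$, \emph{every} open vertex has more than $k/2$ private lines. These become inactive when it is settled, and different vertices have different private lines. Since $b^{-1/2}<0.9$, we can take $y=0.9$, and $0.9+2\cdot0.9^{30}<1$. \qedhere
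\end{itemize}
\end{proof}

We can now prove the upper bounds.

\begin{theorem}\label{thm:upper}
For $q\in\{2,3\}$, $r\geq3$ and $m,n\geq2r$,
\[
\log_q\gamma_q(m,r)\leq\Big(1+O\Big(\frac{\lg r}r\Big)\Big)\frac1r\binom m{r-2},
\qquad
\log_qN_q(n,r)\leq\Big(1+O\Big(\frac{\lg r}r\Big)\Big)W .
\]
Moreover, $c_d^+\leq\frac{\lg3}{(d-1)\,d!}$ for every $d\geq2$.
\end{theorem}
\begin{proof}
Every chirotope is obtained by choosing a basis and its sign, and then inserting the other elements in increasing order. Thus
\begin{equation}\label{eq:product}
N_q(n,r)\leq2^{n+1}\prod_{m=r}^{n-1}\gamma_q(m,r).
\end{equation}
Also $\sum_{m<n}\binom mk=\binom n{r-1}=rW$. Together with Lemma~\ref{lem:rough}, this proves the bound on $c_d^+$. It also proves the other two bounds for $k<100$, given a large enough hidden constant.

Let $k\geq100$. The stages $f<3k/2$ have at most $2^{3k/2}$ stage sets altogether. At any later stage, Lemma~\ref{lem:partition} with $b=q$ gives $|F|\leq\sum_iq^{|U(F^i)|}\leq\Phi(F)$. Hence
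\[
\log_q|F_f(\sigma)|\leq\frac1{k-60}\binom{f-1}{k-1}+\delta\,w(F_f(\sigma)).
\]
By \eqref{eq:chain} and Lemma~\ref{lem:random}, we get for all $m\geq r$ that
\[
\log_q\gamma_q(m,r)\leq\Big(\frac1{k-60}+\frac{2\delta}k\Big)\binom mk+2^{3k/2}.
\]
The coefficient in parentheses is $(1+O(\lg r/r))/r$, and $2^{3k/2}=O(\binom{2k}k/r^3)$. This gives the bound on $\gamma_q$ for $m\geq2r$. Finally, $W=\frac n{r(r-1)}\binom{n-1}k\geq\frac n{r^2}\binom{2k}k$, so
\begin{equation}\label{eq:early}
n\,2^{3k/2}=O(W/r).
\end{equation}
The bound on $N_q$ now follows from \eqref{eq:product}.
\end{proof}

\section{Construction of many arrangements}\label{sec:lower}

We look for an arrangement in which about $\binom nr/n$ points lie on $r$ pseudohyperplanes each and can be perturbed independently. The concurrent $r$-sets will be those with a given sum modulo $n$. These set systems are the codes of Graham and Sloane~\cite{GS}, which give the lower bound for matroids in~\cite{BPP} (see also~\cite{Pol} in the context of higher Bruhat orders). Their geometric counterparts are well known too: they include the arrangements of F\"uredi and Pal\'asti~\cite{FP} and the cosets on curves studied by Lin and Swanepoel~\cite{LS}. All we need is to verify that every choice of signs on these sets is allowed.

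Let $3\leq r<n$ and fix an integer $c$. Write $\Sigma B$ for the sum of the elements of $B$, and call an $r$-set $B\subseteq[n]$ \emph{special} if $\Sigma B\equiv c\pmod n$. Choose $s(B)\in\{-,0,+\}$ arbitrarily for special sets, and put $s(B)=\sgn\sin(\pi(\Sigma B-c)/n)$ for the others. With $\alt(x_1,\dots,x_j)=\prod_{i<i'}\sgn(x_{i'}-x_i)$, define
\[
\chi(x_1,\dots,x_r)=\alt(x_1,\dots,x_r)\,s(\{x_1,\dots,x_r\}),
\]
which is understood to be zero if two entries coincide.

\begin{lemma}\label{lem:construction}
The map $\chi$ is a chirotope.
\end{lemma}
\begin{proof}
No two special sets share $r-1$ elements. The complement of any family of $r$-sets with this property is the set of bases of a (sparse paving) matroid~\cite{BPP}. It remains to check \eqref{eq:axiom} for a tuple $A$ of $r-2$ distinct elements.

Put $t=\Sigma A-c$ and $h_x=-\cos(\pi(2x+t)/n)$. Then
\[
h_y-h_x=2\sin\frac{\pi(x+y+t)}n\,\sin\frac{\pi(y-x)}n .
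\]
For distinct $x,y\notin A$ such that $A+x+y$ is not special, this gives
\begin{equation}\label{eq:h}
\sgn(h_y-h_x)=s(A+x+y)\sgn(y-x)\neq0 .
\end{equation}
If $A+x+y$ is special, then $h_x=h_y$. These tied pairs are disjoint, so a small perturbation can keep each tie or break it in either direction. We can thus make the equality in \eqref{eq:h} hold for all pairs. Now let $\varepsilon_x=\prod_{a\in A}\sgn(x-a)$, so that $\alt(A,x,y)=\alt(A)\varepsilon_x\varepsilon_y\sgn(y-x)$. The vectors $u_x=\varepsilon_x\cdot(\alt(A),h_x)$ satisfy \eqref{eq:axiom}.
\end{proof}

A \emph{signotope} of rank $r$ is a map $s$ from $r$-sets to $\{-,+\}$ such that, for every set $X=\{x_1<\dots<x_{r+1}\}$, the sequence $s(X-x_1),\dots,s(X-x_{r+1})$ changes sign at most once. For every signotope, $\alt\cdot s$ is a uniform chirotope (see~\cite{Ziegler,BFS}), so Theorem~\ref{thm:upper} bounds their number as well. Our map $s$ is a signotope whenever it has no zeros. Indeed, the sums $\Sigma X-x_i$ decrease strictly within an interval of length at most $n-1$, and such an interval contains at most one integer congruent to $c$.

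\begin{theorem}\label{thm:lower}
For $q\in\{2,3\}$, $n>r\geq3$ and $m\geq r$,
\[
\log_qN_q(n,r)\geq\frac1n\binom nr,\qquad \log_q\gamma_q(m,r)\geq\frac1{m+1}\binom m{r-1}.
\]
There are also at least $2^{\binom nr/n}$ signotopes of rank $r$ on $[n]$.
\end{theorem}
\begin{proof}
Some residue $c$ has at least $\binom nr/n$ special sets, and each of them offers $q$ choices. For cuts, take $n=m+1$ and a residue for which at least $\binom m{r-1}/n$ special sets contain the element $n$. Give the other special sets the sign $+$, and vary only those containing $n$.
\end{proof}

This completes the proof of \eqref{eq:main}. It also shows that the bound on cuts in Theorem~\ref{thm:upper} is asymptotically tight when $r\to\infty$ and $r=o(m)$.

\begin{corollary}\label{cor:all}
For $q\in\{2,3\}$ and $n\to\infty$,
\[
\frac1n\binom n{\lfloor n/2\rfloor}\leq\log_q\sum_rN_q(n,r)\leq\frac{2+o(1)}n\binom n{\lfloor n/2\rfloor}.
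\]
\end{corollary}
\begin{proof}
By duality we only need to consider $r\leq n/2$. For $r\geq n/4$ use \eqref{eq:main}. For $r<n/4$, the trivial bound $\log_qN_q(n,r)\leq\binom nr$ is exponentially smaller. Summing over $r$ adds $O(\lg n)$ to the logarithm.
\end{proof}

\section{Simplicial cells in a typical arrangement}\label{sec:typical}

In this section all chirotopes are uniform, $q=2$, $k\geq100$ and $n\geq2r$. An $r$-set $B$ is a \emph{mutation} of $\chi$ if reversing the sign of $\chi$ on $B$ alone gives another chirotope. Mutations correspond to the simplicial cells of the projective arrangement~\cite{RS}. We denote their number by $\mu(\chi)$. We will show that few chirotopes have few mutations, by refining the count within each sparse family.

For a $k$-set $A$, the directions of the vectors in \eqref{eq:axiom} place the elements outside $A$ on a projective line. Two elements $a,b$ divide it into two arcs, and the sign $\chi(A,a,x)\chi(A,x,b)$ tells which arc contains $x$. We call $a$ and $b$ \emph{consecutive on $A$} if one of the arcs contains no element. This is exactly when the sign of $\det(u_a,u_b)$ can be reversed without affecting the other signs. So $B$ is a mutation if and only if all pairs $a,b\in B$ are consecutive on $B-a-b$.

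Consider the matrix whose entry at $a\in B$ and $x\notin B$ is the value of $\chi$ on $B$ with $a$ replaced by $x$. The elements $a,b$ are consecutive on $B-a-b$ if and only if their rows are equal or opposite. This relation is transitive, so \emph{it suffices to check the pairs containing one fixed element of $B$}.

\paragraph*{Finding mutations.}
Let $F$ be a sparse family at stage $f$, and fix a settled vertex $z_\ell\in V_f$ on each active line $\ell$. Let $\sigma\in F$, and let $v,v'$ be neighbours on $\ell$. We say that $v'$ \emph{blocks} $v$ in $\sigma$ if $\sigma(v)u_v$ lies in the cone spanned by $\sigma(v')u_{v'}$ and $\sigma(z_\ell)u_{z_\ell}$. In that case, every member of $F$ which agrees with $\sigma$ on $v'$ also agrees with it on $v$. An open vertex is \emph{free} in $\sigma$ if no vertex blocks it. Let $g(\sigma)$ be the number of free vertices.

\begin{lemma}\label{lem:free}
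Let $\sigma=\chi'(\cdot,e)$ be a generic cut whose pattern belongs to a sparse family $F\subseteq F_f(\sigma)$. If $v=A+f$ is free in this pattern, then $A+f+e$ is a mutation of the restriction of $\chi'$ to $[f]+e$.
\end{lemma}
\begin{proof}
We work in this restriction. On any line contained in $[f]$, the vectors $\sigma(v')u_{v'}$ lie on one side of $\R u_e$, and the extreme ones correspond to the elements consecutive with $e$. It thus suffices to show that $\sigma(v)u_v$ is extreme on the line $A$ and on all lines $A-a+f$ with $a\in A$.

On the line $A$, all other vertices belong to earlier stages. If $\sigma(v)u_v$ were not extreme, they would force $v$, but $v$ is open. On a stage line $\ell=A-a+f$, all vertices belong to $V_f$. If $\sigma(v)u_v$ were not extreme, it would lie strictly between $\sigma(z_\ell)u_{z_\ell}$ and some $\sigma(v')u_{v'}$. If $v'$ is settled then so is $v$, and if $v'$ is open then it blocks $v$. Both are impossible.
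\end{proof}

\begin{lemma}\label{lem:weighted}
Let $\lambda_1=(3/4)^{1/120}$, and let $(\lambda,b)$ be either $(0.26,1.26)$ or $(\lambda_1,2\lambda_1)$. Every sparse family $F$ satisfies $\sum_{\sigma\in F}\lambda^{g(\sigma)}\leq b^{|U(F)|}$.
\end{lemma}
\begin{proof}
For the first pair, fix $\sigma_0\in F$. For neighbours $v,v'$ on a line $\ell$, draw an arc $v'\to v$ if $-\sigma_0(v)u_v$ lies in the cone spanned by $-\sigma_0(v')u_{v'}$ and $\sigma_0(z_\ell)u_{z_\ell}$. This directed graph on $U(F)$ has no cycle of length two, so each strong component has either one vertex or at least three.

The set $X(\sigma)$ on which $\sigma\in F$ differs from $\sigma_0$ is closed under following arcs. It is therefore a union of strong components, and it is determined by those of them which receive no arc from the rest of $X(\sigma)$. We claim that if such a component is a single vertex $v$, then $v$ is free in $\sigma$. Indeed, a vertex $v'$ blocking $v$ must belong to $X(\sigma)$, as otherwise $\sigma_0$ would agree with $\sigma$ on $v$. But then $v'\to v$ is an arc. So, if the graph has $i$ components with one vertex and $j$ larger ones, the sum is at most $(1+\lambda)^i2^j$. This is at most $1.26^{|U(F)|}$, because $1.26^3>2$.

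For the second pair, let $j$ be the number of open vertices which have a neighbour. The other $|U(F)|-j$ are free in every pattern. A maximal matching of neighbours has at least $j/120$ edges, and by Lemma~\ref{lem:line}(c) each edge allows at most three of the four pairs of signs. Hence $|F|\leq2^{|U(F)|}\lambda_1^j$, and the sum is at most $|F|\lambda_1^{|U(F)|-j}\leq(2\lambda_1)^{|U(F)|}$.
\end{proof}

Lemma~\ref{lem:free} only produces mutations of a restriction. Given $\chi$ on $[n]$, call an $r$-set with two largest elements $f<e$ an \emph{early mutation} if it is a mutation of the restriction to $[f]+e$.

\begin{lemma}\label{lem:earlymut}
We have $\mu(\chi)\leq2W$. If the elements are labelled uniformly at random, the expected number of early mutations is at most $\mu(\chi)+O(W/r)$.
\end{lemma}
\begin{proof}
For $a,b\in B$, count the elements on each of the two arcs between $a$ and $b$ on $B-a-b$, and take the smaller number. Let $\rho(B)$ be the maximum of this quantity over all pairs in $B$. Mutations are the sets with $\rho(B)=0$. On a given line, the quantity is at most $s$ for at most $(s+1)(n-k)$ pairs. The number of sets with $\rho(B)\leq s$ is thus at most
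\[
(s+1)(n-k)\binom nk\Big/\binom r2=2(s+1)W .
\]
Taking $s=0$ gives the first claim.

Let $\rho(B)=s\geq1$. Take a pair attaining this value, and select $s$ elements on each of its arcs. If $B$ is an early mutation, then one of the two selected sets comes entirely after the second largest label in $B$. For each selected set, this has probability $r/\binom{r+s}{r-1}=(s+1)/\binom{r+s}s$. The expected number of early mutations which are not mutations is therefore at most
\[
4W\sum_{s\geq1}(s+1)^2\Big/\binom{r+s}s .
\]
This is $O(W/r)$, since $\binom{r+s}s\geq\frac{r+1}5\binom{s+4}4$ for $s\geq1$ and $r\geq4$.
\end{proof}

\paragraph*{Counting arrangements with few mutations.}
We now repeat the proof of Theorem~\ref{thm:upper} with weights.

\begin{lemma}\label{lem:few}
There is $\varepsilon=O(\lg r/r)$ such that, for both pairs $(\lambda,b)$ of Lemma~\ref{lem:weighted} and all $t\geq0$, at most $2^{\varepsilon W}b^W\lambda^{-t}$ uniform chirotopes of rank $r$ on $[n]$ satisfy $\mu(\chi)\leq t$.
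\end{lemma}
\begin{proof}
Suppose there are $N>0$ such chirotopes, and let $\chi$ be a uniformly random one. Its distribution is invariant under relabelling, so Lemmas~\ref{lem:random} and~\ref{lem:earlymut} bound expectations over $\chi$ with the labels kept fixed.

Reveal $\chi(1,\dots,r)$. Then, for $e=r+1,\dots,n$, reveal the cut $\chi(\cdot,e)$ of the restriction to $[e-1]$ in stages. By \eqref{eq:early}, the first sign and all stages with $f<3k/2$ contribute $O(W/r)$ to the entropy. At any other stage, the information revealed so far determines the family $F=F_f(\chi(\cdot,e))$. Fix a partition of $F$ as in Lemma~\ref{lem:partition}, and define $g$ within each part. By Lemma~\ref{lem:weighted}, $\sum_{\sigma\in F}\lambda^{g(\sigma)}\leq\Phi(F)$. By Jensen's inequality, any random pattern $\tau\in F$ has entropy at most
\[
\lg\sum_{\sigma\in F}\lambda^{g(\sigma)}+\lg(1/\lambda)\,\E\,g(\tau)
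\leq\frac{\lg b}{k-60}\binom{f-1}{k-1}+\delta\,w(F)+\lg(1/\lambda)\,\E\,g(\tau).
\]
Apply this to the conditional distribution of the next pattern, and sum over $e$ and $f$. By Lemma~\ref{lem:free}, the free vertices of all the stages give distinct early mutations. Lemmas~\ref{lem:random} and~\ref{lem:earlymut} therefore yield
\[
\lg N\leq\Big(\frac{\lg b}{k-60}+\frac{2\delta}k\Big)rW+t\lg(1/\lambda)+O(W/r). \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:typical}
There is a constant $r_0$ with the following property. Let $r_0\leq r\leq n/2$, and let $\mu$ be the number of simplicial cells of an oriented matroid chosen uniformly at random among the uniform ones of rank $r$ on $[n]$. Then $W/15\leq\mu\leq2W$ with probability at least $1-2^{-W/50}$, and
\[
\E\,|\mu-W|=O\Big(\frac{\lg r}r+\frac rn\Big)W .
\]
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:lower}, $\lg N_2(n,r)\geq(1-r/n)W\geq W/2$. Since $\lg1.26+\frac1{15}\lg(1/0.26)<0.47$, Lemma~\ref{lem:few} with the first pair gives $\Pr[\mu\leq W/15]\leq2^{(\varepsilon-0.03)W}$. Together with Lemma~\ref{lem:earlymut}, this proves the first claim for large enough $r_0$.

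The second pair gives $\Pr[\mu\leq W-s]\leq2^{(\varepsilon+r/n)W}\lambda_1^s$ for all $s\geq0$. Integrating this tail bound, we get $\E\max(W-\mu,0)=O(\lg r/r+r/n)\,W$.

For the other direction, view uniform chirotopes as vertices of the cube $\{-,+\}^{\binom nr}$. Then $\mu$ is the degree in the subgraph they induce. By the edge-isoperimetric inequality~\cite{Harper}, a subgraph of a cube with $N$ vertices has average degree at most $\lg N$. So Theorem~\ref{thm:upper} gives $\E\mu\leq(1+O(\lg r/r))W$. The claim follows from $|\mu-W|=(\mu-W)+2\max(W-\mu,0)$.
\end{proof}

\section{Possible further improvements}

Two gaps remain in \eqref{eq:main}. The first concerns ranks proportional to $n$, where the bounds differ by a factor of about $n/(n-r)\leq2$. Removing it from the upper bound would in particular require showing that no arrangement has more than $(1+o(1))\binom nr/n$ simplicial cells which can be flipped independently. This is a high-dimensional version of the orchard problem, and we do not know whether the statement is true.

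The second concerns fixed dimension, where we neither determine $c_d^\pm$ nor prove $c_d^-=c_d^+$. We expect that the error term $O(\lg d/d)$ is far from optimal. In the construction of Section~\ref{sec:lower}, with $n$ large, a typical set with $\Sigma B\equiv c\pm1$ becomes a mutation only when $r$ particular special sets all have the right sign. This suggests that the additional freedom is exponentially small.

\begin{conjecture}
As $d\to\infty$, we have $(d+1)!\,c_d^+\leq1+2^{-\Omega(d)}$.
\end{conjecture}

\end{document}
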